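\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Qp}{\mathcal Q_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{An elementary proof of the estimates for two functionals\\ involving the anisotropic $p$-torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the bounds of Della Pietra, Gavitone and Guarino Lo Bianco, which compare the mean of the anisotropic $p$-torsion function of a convex domain with its maximum and with the inradius. The equality case and the optimality statements are included. The upper bounds come from the weak comparison principle, applied once with a one-dimensional barrier and once with a translate of the solution. No regularity theory and no approximation of the domain are needed, and the norm need only be of class $C^1$.

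\medskip
\noindent\textsc{Keywords:} torsion function, anisotropic $p$-Laplacian, weak comparison, convex sets

\medskip
\noindent\textsc{MSC 2020:} 49Q10, 35J92, 35B51
\end{abstract}

\section{Introduction}

Let $F$ be a norm on $\R^N$, $N\ge2$, of class $C^1$ away from the origin. We fix $1<p<+\infty$, set $q=\frac p{p-1}$, and write
\[
\Qp u=\dive\big(F(\nabla u)^{p-1}F_\xi(\nabla u)\big)
\]
for the anisotropic $p$-Laplacian. The torsion function $u_\Omega$ of a bounded domain $\Omega\subset\R^N$ is the weak solution of
\begin{equation}\label{pb}
-\Qp u=1\quad\text{in }\Omega,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
and its integral
\begin{equation}\label{T}
T_p(\Omega)=\int_\Omega u_\Omega\,dx=\int_\Omega F(\nabla u_\Omega)^p\,dx
\end{equation}
is the anisotropic $p$-torsional rigidity. Writing $M(\Omega)=\|u_\Omega\|_\infty$, and $R_F(\Omega)$ for the anisotropic inradius (see Section~\ref{prel}), we consider the scale invariant ratios
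\[
\Phi(\Omega)=\frac{T_p(\Omega)}{|\Omega|\,M(\Omega)},\qquad
\Psi(\Omega)=\frac{T_p(\Omega)}{|\Omega|\,R_F(\Omega)^q}.
\]
The purpose of this note is to give a simple proof of the following result.

\begin{thm}\label{main}
Every bounded convex domain $\Omega\subset\R^N$ satisfies
\begin{enumerate}
\item[i)] $\displaystyle \frac{q}{N^{q-1}(N+q)}\le\Phi(\Omega)\le\frac q{q+1}$,
\item[ii)] $\displaystyle \frac{1}{N^{q-1}(N+q)}\le\Psi(\Omega)\le\frac 1{q+1}$.
\end{enumerate}
The lower bound in ii) is attained if and only if $\Omega$ is a Wulff shape. Both upper bounds are approached by thinning $N$-rectangles.
\end{thm}

This is the main theorem of Della Pietra, Gavitone and Guarino Lo Bianco \cite{dgg}, who assume in addition that, away from the origin, $F$ is $C^{3,\beta}$ and $F^p$ has positive definite Hessian. For the Laplacian in the plane, the two bounds in ii) go back to P\'olya and Szeg\H o \cite{ps} and to Makai \cite{m}. The anisotropic case with $p=2$ is due to Buttazzo, Guarino Lo Bianco and Marini \cite{bgm}. For the Euclidean norm, the upper bound in ii) has since been reproved and extended, by comparison with one-dimensional solutions in \cite{bpz} and by a decomposition of polytopes in \cite{pz}.

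The functional $\Phi$ was studied for the Laplacian by Henrot, Lucardesi and Philippin \cite{hlp}, who found the sharp upper bound $\frac23$. The lower bound in i) is not claimed to be sharp. For the Laplacian the best constant is now known to be $\frac4{(N+1)(N+2)}$; see \cite{adgs} and the references given there.

The hard part of Theorem~\ref{main} is the upper bound for $\Phi$. As in \cite{dgg}, we obtain it from the following estimates, which for the Laplacian originate with Payne \cite{pay} (see also \cite{sp}).

\begin{thm}\label{key}
If $\Omega\subset\R^N$ is a bounded convex domain, then
\begin{equation}\label{max}
M(\Omega)\le\frac{R_F(\Omega)^q}{q}
\end{equation}
and
\begin{equation}\label{grad}
\frac1qF(\nabla u_\Omega)^p+u_\Omega\le M(\Omega)\quad\text{a.e. in }\Omega.
\end{equation}
\end{thm}

In \cite{dgg} these estimates are proved by the $\mathcal P$-function method. That proof needs the $C^3$ regularity of $u_\Omega$ off its critical set, a differential inequality of Cozzi, Farina and Valdinoci \cite{cfv}, the Hopf lemma, a formula for $\Qp$ in terms of the anisotropic mean curvature, and an approximation of $\Omega$ by smooth domains.

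The work closest to ours is that of Andrews and Xiong \cite{ax}, who obtain gradient bounds of this type without differentiating the equation, also for Dirichlet and anisotropic problems. They compose the solution with the inverse of a one-dimensional profile, and prove that the resulting function $w$ is $1$-Lipschitz by comparing its values at two points. We use the same idea. Their method rests on second order conditions at a maximum point, so for \eqref{pb} it calls for either regularity theory or the theory of viscosity solutions.

Our contribution is to replace this pointwise analysis by one integral inequality. The weak comparison principle shows that, for a unit direction $e$,
\[
\int_{\{w(\cdot+te)>w+t\}}\frac{\partial_ew-1}{w}\,dx\le0 ,
\]
and letting $t\to0$ gives $\partial_ew\le1$. Thus no second derivative appears, and even the continuity of $u_\Omega$ is not used. We take for granted only the existence of a minimizer of the energy and textbook facts on convexity and Sobolev functions. Combining barriers with translations is a classical device of the Hilbert--Haar theory (see \cite[Chapter~1]{g}). The test function for the lower bounds is the one of \cite{ps,bgm,dgg}, but we evaluate it without boundary integrals, and we give a different argument for the equality case.

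Section~\ref{prel} collects the notation and the comparison lemma. Theorem~\ref{key} is proved in Section~\ref{est}, and Theorem~\ref{main} in Section~\ref{proof}.

\section{Notation and preliminaries}\label{prel}

The dual norm of $F$ is $F^o(x)=\sup_{F(\xi)=1}\xi\cdot x$, and in turn $F(\xi)=\sup_{F^o(e)=1}\xi\cdot e$. A Wulff shape is a translate of a ball $\W_r=\{F^o<r\}$. The anisotropic distance to the boundary and the anisotropic inradius are
\[
d_F(x)=\inf_{y\in\partial\Omega}F^o(x-y),\qquad R_F(\Omega)=\max_{\overline\Omega}d_F .
\]
Hence $R_F(\Omega)$ is the largest radius of a Wulff shape contained in $\Omega$.

Let $a(\xi)=F(\xi)^{p-1}F_\xi(\xi)$, with $a(0)=0$, be the gradient of the convex function $F^p/p$. Convexity and homogeneity give
\begin{equation}\label{a}
a(\xi)\cdot\xi=F(\xi)^p,\qquad a(\xi)\cdot\eta\le F(\xi)^{p-1}F(\eta),\qquad
\big(a(\xi)-a(\eta)\big)\cdot(\xi-\eta)\ge0 .
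\end{equation}
The map $a$ is odd and positively $(p-1)$-homogeneous, and $(p-1)(q-1)=1$. Therefore, for a constant $m$ and a bounded Sobolev function $z\ge0$,
\begin{equation}\label{chain}
v=m-\frac{z^q}q\quad\Longrightarrow\quad a(\nabla v)=-z\,a(\nabla z).
\end{equation}

Functions in $W^{1,p}_0(D)$ are extended by zero to $\R^N$. Conversely, if $D$ is a bounded convex domain, a function of $W^{1,p}(\R^N)$ that vanishes a.e.\ outside $D$ belongs to $W_0^{1,p}(D)$, as one sees by shrinking its support with a dilation.

\subsection{The weak comparison principle}

Let $D$ be a bounded domain, $v\in W^{1,p}(D)$ and $f\in L^1(D)$. We say that $-\Qp v=f$ in $D$ if $\int_D a(\nabla v)\cdot\nabla\varphi\,dx=\int_Df\varphi\,dx$ for every bounded $\varphi\in W^{1,p}_0(D)$. We use the comparison principle in the following standard form, an integrated version of Kato's inequality \cite{k}.

\begin{lem}\label{comp}
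If $-\Qp v_i=f_i$ in $D$ for $i=1,2$, and $(v_1-v_2)_+\in W^{1,p}_0(D)$, then
\[
\int_{\{v_1>v_2\}}(f_1-f_2)\,dx\ge0 .
\]
In particular, if $f_1<f_2$ a.e.\ on $\{v_1>v_2\}$, then $v_1\le v_2$ a.e.\ in $D$.
\end{lem}

\begin{proof}
Test both equations with $\varphi_\eps=\min\{1,(v_1-v_2)_+/\eps\}$ and subtract. The last inequality in \eqref{a} gives $\int_D(f_1-f_2)\varphi_\eps\,dx\ge0$. Now let $\eps\to0^+$.
\end{proof}

\subsection{The torsion function}

The solutions of \eqref{pb} are the minimizers of the convex and coercive functional $\int_\Omega\big(\frac1pF(\nabla\varphi)^p-\varphi\big)dx$ on $W_0^{1,p}(\Omega)$, so a solution $u$ exists. It is nonnegative, unique and bounded. These three facts follow from the last assertion of Lemma~\ref{comp}, with $(v_1,v_2)$ equal to
\[
(0,u),\qquad (u,k\tilde u),\qquad \big(u,\;C-|\xi\cdot x|^q/q\big),
\]
respectively. Here $\tilde u$ is any solution, $k>1$ is arbitrary, $F(\xi)=2$ and $C$ is large, and $f_1-f_2$ equals $-1$, $1-k^{p-1}$ and $1-2^p$. By \eqref{T} the minimum of the functional is $-T_p(\Omega)/q$. Hence
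\begin{equation}\label{var}
T_p(\Omega)\ge q\int_\Omega\varphi\,dx-(q-1)\int_\Omega F(\nabla\varphi)^p\,dx\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega),
\end{equation}
with equality only for $\varphi=u_\Omega$.

\section{Estimates for the maximum and the gradient of the torsion function}\label{est}

In this section $\Omega$ is a bounded convex domain and $u=u_\Omega$. We fix $m>M(\Omega)$ and define the positive function $w$ on $\R^N$ and the number $L>0$ by
\[
u=m-\frac{w^q}q,\qquad m=\frac{L^q}q .
\]
Then $w$ is bounded away from zero, $w\le L$, and $w-L\in W^{1,p}(\R^N)$ vanishes outside $\Omega$. The convexity of $\Omega$ enters through the following barrier estimate.

\begin{lem}\label{barrier}
We have $w+d_F\ge L$ a.e.\ in $\Omega$.
\end{lem}

\begin{proof}
Fix $y\in\partial\Omega$ and $k>1$. By convexity there is $\xi$ with $F(\xi)=k$ and $\xi\cdot(x-y)>0$ for all $x\in\Omega$. Put
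\[
z(x)=\big(L-\xi\cdot(x-y)\big)_+,\qquad b=m-\frac{z^q}q .
\]
Then $b\ge0$ in $\Omega$, so $(u-b)_+\in W^{1,p}_0(\Omega)$. By \eqref{chain}, $a(\nabla b)=z\,a(\xi)$, and so $-\Qp b=k^p\chi_{\{z>0\}}$. On $\{u>b\}$ we have $b<m$, hence $z>0$ and $-\Qp b=k^p>1$. Lemma~\ref{comp} gives $u\le b$, that is,
\[
w(x)\ge z(x)\ge L-kF^o(x-y)\quad\text{for a.e. }x\in\Omega.
\]
Let $k\to1$ along a sequence, and let $y$ range over a countable dense subset of $\partial\Omega$.
\end{proof}

The next result is the core of the paper.

\begin{prop}\label{lip}
We have $F(\nabla w)\le1$ a.e.\ in $\Omega$.
\end{prop}

\begin{proof}
By \eqref{chain}, $a(\nabla u)=-w\,a(\nabla w)$. Testing \eqref{pb} with $\varphi/w$, for a bounded $\varphi\in W_0^{1,p}(\Omega)$, we get
\[
-\int_\Omega a(\nabla w)\cdot\nabla\varphi\,dx+\int_\Omega\frac{F(\nabla w)^p}{w}\,\varphi\,dx=\int_\Omega\frac\varphi w\,dx .
\]
In other words,
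\begin{equation}\label{eqw}
-\Qp w=g\quad\text{in }\Omega,\qquad\text{where }g=\frac{F(\nabla w)^p-1}{w}\in L^1(\Omega).
\end{equation}

Fix $e$ with $F^o(e)=1$. For small $t>0$ we compare the functions
\[
v_1(x)=m-\frac{(w(x)+t)^q}{q},\qquad v_2(x)=u(x+te)=m-\frac{w(x+te)^q}q
\]
in the convex domain $D=\Omega\cap(\Omega-te)$. By \eqref{chain}, $a(\nabla v_1)=a(\nabla u)-t\,a(\nabla w)$. Thus \eqref{pb} and \eqref{eqw} yield
\[
-\Qp v_1=1-tg,\qquad -\Qp v_2=1\qquad\text{in }D.
\]
The set where $v_1>v_2$ is
\[
A_t=\{x\in\R^N: w(x+te)>w(x)+t\}.
\]
For a.e.\ $x\notin D$ we have $w(x)+t\ge L\ge w(x+te)$. Indeed, either $x\notin\Omega$, and then $w(x)=L$; or $x\in\Omega$ and $x+te\notin\Omega$, and then $d_F(x)\le t$ and Lemma~\ref{barrier} applies. So $A_t\subset D$ up to a null set, and $(v_1-v_2)_+\in W^{1,p}_0(D)$.

Lemma~\ref{comp} now gives $\int_{A_t}g\,dx\le0$. Writing $\partial_ew=\nabla w\cdot e$, we have $F(\nabla w)^p-1\ge p\,(F(\nabla w)-1)\ge p\,(\partial_ew-1)$, and therefore
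\begin{equation}\label{At}
\int_{A_t}\frac{\partial_ew-1}{w}\,dx\le0 .
\end{equation}

As $t\to0^+$, the quotients $(w(\cdot+te)-w)/t$ converge to $\partial_ew$ in $L^p$, hence a.e.\ along a sequence. Along this sequence $\chi_{A_t}\to1$ a.e.\ on $\{\partial_ew>1\}$, and $\chi_{A_t}\to0$ a.e.\ on $\{\partial_ew<1\}$. By dominated convergence, \eqref{At} becomes
\[
\int_\Omega\frac{(\partial_ew-1)_+}{w}\,dx\le0 .
\]
Hence $\nabla w\cdot e\le1$ a.e. It remains to take the supremum over a countable dense subset of $\{F^o=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Since $\operatorname{ess\,inf}_\Omega w=\big(q(m-M(\Omega))\big)^{1/q}$, Lemma~\ref{barrier} gives
\[
(qm)^{1/q}=L\le\big(q(m-M(\Omega))\big)^{1/q}+R_F(\Omega).
\]
By Proposition~\ref{lip},
\[
F(\nabla u)^p=w^qF(\nabla w)^p\le w^q=q(m-u)\quad\text{a.e. in }\Omega.
\]
Letting $m\to M(\Omega)$ we obtain \eqref{max} and \eqref{grad}.
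\end{proof}

\begin{rem}
By \eqref{grad}, $u_\Omega$ is Lipschitz continuous on $\R^N$. So $M(\Omega)$ is its maximum, in agreement with the definition in \cite{dgg}.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove in turn the lower bound for $\Psi$, the other three inequalities, and the optimality of the upper bounds.

\begin{thm}\label{lower}
Let $\Omega\subset\R^N$ be a bounded convex domain and $R=R_F(\Omega)$. Then
\[
T_p(\Omega)\ge B:=\frac{|\Omega|\,R^q}{N^{q-1}(N+q)},
\]
with equality if and only if $\Omega$ is a Wulff shape.
\end{thm}

\begin{proof}
After a translation, $\W_R\subset\Omega$. The function $\rho(x)=R\inf\{s>0:x\in s\Omega\}$ is positively homogeneous and subadditive, $\Omega=\{\rho<R\}$, and $\rho\le F^o$. Thus $\rho(x+y)-\rho(x)\le F^o(y)$, so $\rho$ is Lipschitz and $F(\nabla\rho)\le1$ a.e. From $|\{\rho<s\}|=(s/R)^N|\Omega|$ we find $\int_\Omega\rho^q\,dx=\frac N{N+q}|\Omega|R^q$. Consequently the function
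\[
\varphi=\frac{R^q-\rho^q}{qN^{q-1}}\in W^{1,p}_0(\Omega)
\]
satisfies
\begin{equation}\label{phi}
\int_\Omega\varphi\,dx=B,\qquad F(\nabla\varphi)^{p-1}\le\frac\rho N,\qquad
\int_\Omega F(\nabla\varphi)^p\,dx\le\int_\Omega\Big(\frac\rho N\Big)^qdx=B .
\end{equation}
By \eqref{var}, $T_p(\Omega)\ge qB-(q-1)B=B$.

Suppose that $T_p(\Omega)=B$. Then equality holds in \eqref{var}, so $\varphi=u_\Omega$. We test \eqref{pb} with $\psi=(R-F^o)_+$, which vanishes outside $\W_R$ and satisfies $F(\nabla\psi)\le1$. Since $F^o$ has mean value $\frac{N}{N+1}R$ on $\W_R$, using \eqref{a} and \eqref{phi} we get
\[
\frac1N\int_{\W_R}F^o\,dx=\int_{\W_R}\psi\,dx=\int_{\W_R}a(\nabla\varphi)\cdot\nabla\psi\,dx\le\frac1N\int_{\W_R}\rho\,dx .
\]
As $\rho\le F^o$, it follows that $\rho=F^o$ in $\W_R$, and then everywhere by homogeneity. Hence $\Omega=\W_R$.

Conversely, if $\Omega=\W_R$ then $\rho=F^o$. An integration by parts and H\"older's inequality give
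\[
T_p(\Omega)=-\frac1N\int_\Omega x\cdot\nabla u_\Omega\,dx\le\int_\Omega\frac\rho N\,F(\nabla u_\Omega)\,dx\le B^{1/q}\,T_p(\Omega)^{1/p},
\]
that is, $T_p(\Omega)\le B$.
\end{proof}

\begin{rem}
The second test function is needed because equality in \eqref{phi} does not by itself characterize Wulff shapes. For the Euclidean norm, it also holds when $\Omega$ is a cube.
\end{rem}

All four inequalities of Theorem~\ref{main} are contained in the following chain.

\begin{thm}\label{all}
Every bounded convex domain $\Omega\subset\R^N$ satisfies
\begin{equation}\label{catena}
\frac q{N^{q-1}(N+q)}\le q\,\Psi(\Omega)\le\Phi(\Omega)\le\frac q{q+1}.
\end{equation}
\end{thm}

\begin{proof}
The first inequality is Theorem~\ref{lower}, and the second is \eqref{max}. Integrating \eqref{grad} over $\Omega$ and using \eqref{T}, we obtain $\big(\frac1q+1\big)T_p(\Omega)\le|\Omega|M(\Omega)$, which is the third.
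\end{proof}

The last proposition completes the proof of Theorem~\ref{main}.

\begin{prop}\label{rect}
Let $G\subset\R^{N-1}$ be a bounded open rectangle and $\Omega_\eps=(-\eps,\eps)\times G$. Then
\[
\lim_{\eps\to0^+}\Psi(\Omega_\eps)=\frac1{q+1},\qquad\lim_{\eps\to0^+}\Phi(\Omega_\eps)=\frac q{q+1}.
\]
\end{prop}

\begin{proof}
By \eqref{catena} it suffices to show that $\liminf\Psi(\Omega_\eps)\ge\frac1{q+1}$. The width of $\W_s$ in the direction $e_1$ is $2sF(e_1)$, so $R_F(\Omega_\eps)\le r:=\eps/F(e_1)$.

Let $h(s)=(1-|s|^q)/q$. Both $h$ and $|h'|^p$ have mean value $\frac1{q+1}$ on $(-1,1)$. Fix $\eta\in C_c^\infty(G)$ with $0\le\eta\le1$, and let $\theta$ be its mean value on $G$. The function $\varphi(x_1,x')=r^qh(x_1/\eps)\,\eta(x')$ belongs to $W^{1,p}_0(\Omega_\eps)$, and by the triangle inequality
\[
F(\nabla\varphi)\le r^{q-1}\big(|h'(x_1/\eps)|+Cr\big),
\]
with $C$ independent of $\eps$. Hence \eqref{var} gives
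\[
\Psi(\Omega_\eps)\ge\frac{T_p(\Omega_\eps)}{|\Omega_\eps|\,r^q}\ge\frac{q\theta-(q-1)}{q+1}+o(1)\qquad\text{as }\eps\to0^+ .
\]
Since $\theta$ can be taken arbitrarily close to $1$, the claim follows.
\end{proof}

\end{document}
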